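# Representation Theorems for First-Order Languages of Points and Intervals over Linear Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** A representation theorem for a temporal language is a set of first-order axioms whose models are, up to isomorphism, exactly the structures built on a given class of linear orders. Such theorems have been found one language at a time, and Conradie, Durhan, and Sciavicco asked which languages of points and intervals have one. We answer this question for every set of the basic point, interval, and mixed relations, over every elementary class of linear orders. Over dense unbounded time we solve the problem for every finite language of order-definable relations, of any arity, between tuples of points of any length. Finitely many axioms suffice if and only if the flow of time can be defined, with parameters, inside the language. The only other languages with a representation theorem are the totally categorical ones. For points and intervals, the criterion becomes a decidable test against four families of symmetries.

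## 1. Introduction

A time interval can be treated as a pair of instants or as a primitive object. The first view is convenient for computation, as in Allen's calculus [All83]. The second underlies axiomatic theories of periods [vB91, AH85] and the relational semantics of interval modal logics [Ven91, GMS03]. A *representation theorem* reconciles the two: it gives axioms on the primitive relations that force every model to consist of all the intervals of some linear order. The usual proof, which goes back to the work of Russell and Wiener on instants [Wie14], constructs points from intervals and then identifies each interval with its endpoints.

This paper determines when representation theorems exist. We obtain three results.

(i) Over dense unbounded orders, we allow any finite language whose objects are tuples of points and whose relations are determined by the order of their coordinates. Such a language has a finite representation theorem exactly when the order of time and the coordinates of its objects are definable in it, with parameters. So the construction of instants is necessary as well as sufficient. Infinite axiom sets add only the totally categorical languages, which define no infinite order at all (Theorem 5.1).

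(ii) For points and intervals with relations of any arity, these conditions are decidable. A finite representation theorem exists unless the relations are invariant under one of four explicit families of maps (Theorem 5.2).

(iii) For every set of basic point, interval, and mixed relations, we settle the problem over every elementary class of linear orders, including all, discrete, dense, and unbounded orders (Theorem 5.3).

**Previous Work and Motivations.** Conradie, Durhan, and Sciavicco [CDS18, CDS20] classified the basic languages by expressive power. They singled out the existence of representation theorems as a main motivation and left its systematic study for future work. The known theorems concern particular signatures: *during* and *before* over the rationals [vB91], *meets* [AH85, Lad87, GMS03], *starts* and *finishes* [Ven91], *overlaps* and *meets* over dense orders [Coe09], and a theory of points and intervals [Boc90]. See [DS15] for branching time. Several positive cases of Theorem 5.3 are therefore known. We know of no earlier necessary condition, or general criterion, for representability.

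A failure of definability does not by itself exclude a representation theorem, since an isomorphism with a concrete structure need not be definable. We overcome this with the theory of $\omega$-categorical structures. Our analysis of algebraic closure follows the coordinatization method of Cherlin, Harrington, and Lachlan [CHL85], which Onshuus and Simon [OS21] extended to finitely homogeneous NIP rosy structures, building on [Sim22]. We do not assume finite homogeneity, and we prove the versions that we need. We use Simon's theorem on linear orders in NIP structures [Sim21]. The well-quasi-order argument in Lemma 3.1 adapts an idea of Ahlbrandt and Ziegler [AZ86]. Structures determined by a distinguished part, named in the language, are studied in [HHM90].

**Structure of the paper.** Section 2 fixes the notation and lists the cited results. Section 3 constructs axioms, and Section 4 constructs models that have no concrete representation. Section 5 collects the classification.

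## 2. Basics

### 2.1 Syntax and semantics

Let $\mathbb D$ be a linear order with at least two points, and let $[\mathbb D]^d$ be the set of its increasing $d$-tuples. We write $\mathsf{Lin}$, $\mathsf{Dis}$, $\mathsf{Den}$, and $\mathsf{Unb}$ for the classes of all, weakly discrete, dense, and unbounded orders, as in [CDS18]. Each is finitely axiomatizable. We put $\mathsf{DU}=\mathsf{Den}\cap\mathsf{Unb}$.

**Definition 2.1.** A *qualitative language* $\Gamma$ has finitely many sorts and finitely many relations of arbitrary arities. Each sort is a finite disjoint union of copies of sets $[\mathbb D]^d$, with $d\ge0$, and some $d>0$ occurs. Each relation is given, for each choice of copies, by a quantifier-free formula in $<$ on the coordinates of its arguments. The resulting *concrete structure* is $\Gamma(\mathbb D)$. Its elements are *objects*, and the *support* $\operatorname{supp}(x)$ of an object is the set of its coordinates.

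For $E\subseteq\mathbb D$, the objects with support in $E$ form the substructure $\Gamma(E)$. The definition covers intervals with or without point-intervals, directed intervals, generalized intervals of bounded length [Lig91], and boxes in $\mathbb D^n$. Equality is a logical symbol, since we ask for representations up to isomorphism.

A *point-interval language* has the sort $[\mathbb D]^2$ of intervals and, if it is *two-sorted*, the sort $\mathbb D$ of points. We write $l(x)<r(x)$ for the endpoints of an interval $x$. The language is *basic* if its set $S$ of relations is taken from Tab. 1, and we then call it $\Gamma_S$. Inverse relations add nothing.

| Interval relation | Meaning | Mixed or point relation | Meaning |
|---|---|---|---|
| $x\,\mathsf m\,y$ (*meets*) | $r(x)=l(y)$ | $x\,0_{ip}\,c$ | $c<l(x)$ |
| $x\,\mathsf b\,y$ (*before*) | $r(x)<l(y)$ | $x\,1_{ip}\,c$ | $c=l(x)$ |
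| $x\,\mathsf s\,y$ (*starts*) | $l(x)=l(y),\ r(x)<r(y)$ | $x\,2_{ip}\,c$ | $l(x)<c<r(x)$ |
| $x\,\mathsf f\,y$ (*finishes*) | $l(y)<l(x),\ r(x)=r(y)$ | $x\,3_{ip}\,c$ | $c=r(x)$ |
| $x\,\mathsf d\,y$ (*during*) | $l(y)<l(x),\ r(x)<r(y)$ | $x\,4_{ip}\,c$ | $r(x)<c$ |
| $x\,\mathsf o\,y$ (*overlaps*) | $l(x)<l(y)<r(x)<r(y)$ | $c<c'$ | the order of $\mathbb D$ |

*Table 1. The basic relations.*

A *row* is the set of intervals with a given left endpoint, and a *column* is the set with a given right endpoint. The corresponding equivalence relations are $E_l$ and $E_r$. A *unit interval* has no point strictly inside it.

### 2.2 Representation theorems and recovering time

**Definition 2.2.** $\Gamma$ has a *representation theorem* over a class $\mathrm C$ if the structures isomorphic to some $\Gamma(\mathbb D)$, with $\mathbb D\in\mathrm C$, form an elementary class. The theorem is *finite* if one sentence axiomatizes this class.

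We work in $N^{eq}$, the expansion of a structure $N$ by its definable quotients, whose elements are called *imaginaries*. Finite disjoint unions of definable sets are allowed. Unless stated otherwise, definitions may use parameters. Algebraic closure, $\operatorname{acl}$, is taken in $N^{eq}$.

**Definition 2.3.** $\Gamma(\mathbb D)$ *recovers time* if there are a definable set $T$ and a bijection $T\to\mathbb D$ under which the order of $\mathbb D$ and the relation $t\in\operatorname{supp}(x)$ become definable.

A theory is *totally categorical* if it has exactly one model of each infinite cardinality, up to isomorphism. We use the following results.

**(F1)** Every first-order reduct of $(\mathbb Q,<)$ is interdefinable with the order, betweenness, the cyclic order, the separation relation, or equality [Cam76].

**(F2)** An unstable $\omega$-categorical NIP structure interprets, with parameters, an infinite linear order [Sim21]. Every $\Gamma(\mathbb Q)$ is $\omega$-categorical and NIP, being interpretable in $(\mathbb Q,<)$.

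**(F3)** A complete totally categorical theory is not finitely axiomatizable [Zil93, CHL85].

**(F4)** In a countable language, suppose that an infinite set $X$, defined without parameters, is the same in a model and in a proper elementary extension. Then $X$ is countable in some model of size $\aleph_1$ of the same theory (Vaught; see [Hod93]).

### 2.3 Strategy

For the positive results, we show that once time is definable, finitely many local axioms force a global isomorphism. For the negative results, we first use (F4) to show that all objects of a representable language are algebraic over one set of abstract points. Unless this set has no structure, it contains a piece of a line that can be replaced by any dense unbounded order. Three test models, built from the real line, a long line, and a circle, then force the abstract points to be the original ones.

## 3. Representability Results

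### 3.1 From recovering time to axioms

Let $d$ bound the size of supports in $\Gamma$. Several objects may have the same support, so knowing the supports does not yet determine an isomorphism.

**Lemma 3.1.** *There is a number $k$, depending only on $\Gamma$, with the following property. Let $N$ be a structure in the signature of $\Gamma$ in which each element is assigned a support of at most $d$ points of a linear order $\mathbb D$. Let $N_E$ consist of the elements with support in $E$. If there is a support-preserving isomorphism $N_E\to\Gamma(E)$ whenever $|E|\le2k$, then there is one from $N$ to $\Gamma(\mathbb D)$.*

*Proof.* All maps in this proof preserve supports. The *fibre* over $F$ is the set of elements with support exactly $F$. Order the sets of at most $d$ points first by size and then lexicographically.

For finite $E\supseteq F$, consider the automorphisms of $\Gamma(E)$ that fix all fibres before $F$ pointwise. Let $H(E,F)$ be the group they induce on the fibre over $F$. This group decreases as $E$ grows. The pair $(E,F)$ is described by the numbers of points of $E$ in the $|F|+1$ gaps of $F$, and $H$ takes finitely many values. By Dickson's lemma, each value is attained at finitely many minimal vectors. Hence there is $k$ such that every $(E,F)$ has a *witness*: a set $E_0$ with
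$$F\subseteq E_0\subseteq E,\qquad |E_0|\le k,\qquad H(E_0,F)=H(E,F).$$
We also take $k$ at least $d$, and at least $d$ times the largest arity.

It suffices to treat finite $\mathbb D$, since an inverse limit of nonempty finite sets is nonempty. A *labelling* chooses bijections from the fibres of $N$ to those of $\Gamma(\mathbb D)$, for an initial segment of the fibres. It is *good on $E$* if its restriction to $N_E$ extends to an isomorphism $N_E\to\Gamma(E)$.

Suppose that a labelling of the fibres before $F$ is good on $E$, and that $E_0$ is a witness for $(E,F)$. The choices at $F$ that keep it good on $E$ form a coset of $H(E,F)$. Those that keep it good on $E_0$ form a coset of the same group, containing the former. Therefore:

$(*)$ a choice at $F$ keeps the labelling good on $E$ if and only if it keeps it good on $E_0$.

The empty labelling is good on all sets of size at most $2k$. By $(*)$ and induction on its length, a labelling that is good on all sets of size at most $k$ is good on all sets of size at most $2k$.

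We extend such a labelling to the next fibre $F$. Take a witness $E_0$ for $(\mathbb D,F)$ and a choice that is good on $E_0$. If $E\supseteq F$ has at most $k$ points, then $E_0$ is also a witness for $(E\cup E_0,F)$, by monotonicity of $H$. By $(*)$, the new labelling is good on $E\cup E_0$, hence on $E$. Sets not containing $F$ are unaffected.

In the end we have a total labelling that is good on all sets of size at most $k$. It is an isomorphism. ∎

**Proposition 3.2.** *If $\Gamma(\mathbb Q)$ recovers time, then $\Gamma$ has a finite representation theorem over $\mathsf{DU}$. If the theory of $\Gamma(\mathbb Q)$ is totally categorical, then $\Gamma$ has a representation theorem over $\mathsf{DU}$, but no finite one.*

*Proof.* In the first case, one sentence says that, for some parameters, the given formulas define a dense unbounded order $T$ and supports satisfying the hypothesis of Lemma 3.1. Each model of this sentence is isomorphic to $\Gamma(T)$. The sentence holds in $\Gamma(\mathbb Q)$, and hence in every $\Gamma(\mathbb D)$ with $\mathbb D\in\mathsf{DU}$.

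In the second case, a model of cardinality $\kappa$ of the theory of $\Gamma(\mathbb Q)$ is isomorphic to $\Gamma(\mathbb D)$ for any $\mathbb D\in\mathsf{DU}$ of that cardinality. By (F3), no finite set of axioms suffices. ∎

### 3.2 The basic languages

Put $\mathsf{Left}=\{\mathsf s,0_{ip},1_{ip}\}$ and $\mathsf{Right}=\{\mathsf f,3_{ip},4_{ip}\}$. We distinguish three *obstructions* for a basic language $\Gamma_S$ and an order $\mathbb D$.

**(O1)** The language is two-sorted and has no mixed relation.

**(O2)** $S$ is a nonempty subset of $\mathsf{Left}\cup\{<\}$ or of $\mathsf{Right}\cup\{<\}$.

**(O3)** $S$ is a nonempty subset of $\{\mathsf o,2_{ip},<\}$, and $\mathbb D$ has infinitely many unit intervals.

**Lemma 3.3.** *Suppose that $S\ne\emptyset$ and that no obstruction holds for $\mathbb D$. Then $N=\Gamma_S(\mathbb D)$ has an equivalence relation $\approx$, respecting the sorts and the relations in $S$, with classes of at most four elements, such that the following are definable over $\operatorname{acl}(\emptyset)$: a copy of $\mathbb D$, and the relation "$x$ is $\approx$-equivalent to the object with coordinates $\bar a$".*

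*Proof.* The claim is trivial for finite $\mathbb D$, so let $\mathbb D$ be infinite. In this proof all definitions are over $\operatorname{acl}(\emptyset)$, and $\approx$ is equality except in the last case. It is enough to define a copy of $\mathbb D$ up to finitely many points at its ends, since these can be added.

A definable set of objects is *located* if its coordinate functions are definable. The sets of objects considered below are also definable in $\mathbb D$ without parameters. Suppose that $X$ is located and that the members of a definable set $Y$, with finitely many exceptions, are distinguished by their relations to $X$. Then $Y$ is located: the coordinates of $y$ are those of the unique member of $Y$ with the same relations to $X$. The exceptional objects and their coordinates are algebraic, and we name them.

*Case A: $\mathsf m\in S$, or $S$ meets both $\mathsf{Left}$ and $\mathsf{Right}$, or $S$ contains $\mathsf b$ and one of $\mathsf s,\mathsf f$.* Here $E_l$ and $E_r$ are definable, by formulas of the kind used in [CDS18]. Each relation in $\mathsf{Left}$ defines $E_l$. Two intervals are $E_r$-related exactly when they meet the same intervals. This also holds exactly when they are before the same intervals and both or neither start some interval. The remaining definitions are symmetric.

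The rows correspond to the non-maximal points, and $a<a'$ holds exactly when some column intersects row $a$ but not row $a'$. The column of $x$ intersects precisely the rows below $r(x)$. Thus all intervals are located.

*Case B: $\mathsf d\in S$.* Let $\mathbb D'$ be $\mathbb D$ without its extreme points. The intervals over $\mathbb D'$ are those that are during some interval. For two of them,
$$x\subseteq y\iff\forall z\,(y\,\mathsf d\,z\to x\,\mathsf d\,z).$$
Removing $\mathsf d$ from inclusion and symmetrizing defines $E_l\cup E_r$ on them.

Call a row or column over $\mathbb D'$ with at least two members a *line*. The line through two distinct related intervals consists of the intervals related to both, so lines are definable. Two distinct lines are both rows or both columns exactly when a third line intersects both. The two kinds of line are therefore algebraic imaginaries, and Case A locates the intervals over $\mathbb D'$. The other intervals, except for at most four, have two interior points and are distinguished by the intervals during them.

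*Case C: $\mathsf o\in S$.* Let $I_0$ be the set of intervals that overlap or are overlapped by some interval. It consists of the non-unit intervals other than $[\min,\max]$. The intervals overlapping $[a,b]\in I_0$ are the $[e,c]$ with $e<a<c<b$. This set is empty exactly when $a=\min$. Two nonempty such sets are comparable under inclusion exactly when they come from the same left endpoint. So $E_l$ is definable on $I_0$, and its classes correspond to the points with at least two points above them.

For such points, $a<c$ holds exactly when a member of row $a$ overlaps a member of row $c$. For $x\in I_0$, the set $\{l(y):x\,\mathsf o\,y\}$ is empty if $r(x)=\max$, and is the interior of $x$ otherwise. A nonempty interior determines both endpoints, so $I_0$ is located.

*Case D: $2_{ip}\in S$.* The points of $\mathbb D'$ are those inside some interval. For distinct $a,b,c\in\mathbb D'$, the point $c$ lies between $a$ and $b$ exactly when it is inside every interval that has $a$ and $b$ inside. Betweenness determines the order up to reversal, which is an algebraic choice. So the points are located, and the non-unit intervals are located by their interiors.

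*Completing Cases A–D.* In each case $I_0$ is located. If there is a point sort, then $S$ has a mixed relation, because (O1) fails. Each mixed relation distinguishes all but finitely many points by their relations to $I_0$, so the points are located.

Only the unit intervals and possibly $[\min,\max]$ remain, and only in Cases C and D. If they are finitely many, we are done. Otherwise, since (O3) fails, we may assume that $S$ contains one of $\mathsf s,\mathsf f,\mathsf b,0_{ip},1_{ip},3_{ip},4_{ip}$. With finitely many exceptions, each of these determines one endpoint of a unit interval from its relations to located objects. One endpoint determines the unit interval.

*Case E: none of the above.* Since (O2) fails, up to symmetry we have $\mathsf b\in S\subseteq\{\mathsf b,0_{ip},1_{ip},<\}$. Call a point *early* if fewer than two points lie below it, and *late* if fewer than two lie above it.

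The set $\{y:y\,\mathsf b\,x\}$ is empty exactly when $l(x)$ is early. The nonempty such sets, ordered by inclusion, form a copy of the points that are neither early nor maximal. This gives a copy of $\mathbb D$, and defines $l(x)$ unless it is early. The set $\{l(y):x\,\mathsf b\,y\}$ is empty if $r(x)$ is late, and determines $r(x)$ otherwise. In the two-sorted case we locate the points as before, and the mixed relation then defines $l(x)$ for every $x$.

Let $x\approx y$ mean that the right endpoints are equal or both late, and that the left endpoints are equal or, in the one-sorted case, both early. On points, $\approx$ is equality. This relation has the required properties. ∎

**Lemma 3.4.** *Let $\mathrm C$ be an elementary class and $S\neq\emptyset$. If no obstruction holds for any $\mathbb D\in\mathrm C$, then $\Gamma_S$ has a representation theorem over $\mathrm C$. It is finite if $\mathrm C$ is finitely axiomatizable.*

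*Proof.* For $\mathbb D\in\mathrm C$, take the formulas of Lemma 3.3, with algebraic parameters $c$. Let $\theta_{\mathbb D}(z)$ say that, with parameters $z$, they define a linear order $T$ and a relation $\rho$ between the structure and $\Gamma_S(T)$ such that:

- $\rho$ matches a partition of one side with a partition of the other, and matched classes have the same size, at most four;
- $\rho$ respects the sorts and preserves the relations of $S$ in both directions.

Thus $\rho$ is a truth preserving relation in the sense of [CDS18] that contains a bijection. That bijection is an isomorphism.

If $N'\equiv\Gamma_S(\mathbb D)$, then $N'$ realizes the type of $c$, because this type is isolated. The resulting order $T$ is elementarily equivalent to $\mathbb D$, and $N'\cong\Gamma_S(T)$. So the class in question is closed under elementary equivalence. It is also closed under ultraproducts, and hence is elementary.

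Now let a sentence $\gamma$ axiomatize $\mathrm C$, and consider the sentences $\exists z\,(\theta_{\mathbb D}(z)\wedge T\models\gamma)$. All their models belong to the class, and every member of the class satisfies one of them. Translating them into the language of orders and applying compactness, we find finitely many that suffice. Their disjunction is the required axiom. ∎

## 4. Non-Representability Results

### 4.1 The basic languages

**Lemma 4.1.** *If an elementary class $\mathrm C$ contains an infinite order for which an obstruction holds, then $\Gamma_S$ has no representation theorem over $\mathrm C$.*

*Proof.* Passing to an elementary extension, we may assume that this order $\mathbb D$ has an infinite row and an infinite column. Let $U$ be the interval sort under (O1), an infinite row or column under (O2), according to the side, and the set of unit intervals under (O3). In a two-sorted language, let $X$ be the point sort. In a one-sorted language, let $X$ be the set of rows or columns under (O2), and $I_0$ under (O3).

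Each object outside $U$ has the same relations to all members of $U$. Replace the substructure $U$ by an elementarily equivalent one of cardinality greater than $|\mathbb D|$. An Ehrenfeucht–Fraïssé game shows that the result is elementarily equivalent to $\Gamma_S(\mathbb D)$. The size of $X$ is unchanged. But in every infinite concrete structure, $X$ has the cardinality of the whole structure. ∎

### 4.2 Algebraic closure over the rationals

For the rest of this section, $\Gamma$ is an arbitrary qualitative language, $M=\Gamma(\mathbb Q)$, and $A=\operatorname{Aut}(\mathbb Q,<)$. *Definable* refers to $M$, and *order-definable* refers to the underlying order.

Each imaginary $e$ of $M$ has a finite *support*: the set of rationals whose pointwise stabilizer in $A$ is the stabilizer of $e$. Consequently each imaginary sort is a finite union of $A$-orbits, each an order-definable copy of some $[\mathbb Q]^d$. The same formulas describe that sort in $\Gamma(\mathbb D)$ for every $\mathbb D\in\mathsf{DU}$. A coordinate outside the support of $B$ can be moved to infinitely many places while fixing $B$, so
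$$e\in\operatorname{acl}(B)\ \Longrightarrow\ \operatorname{supp}(e)\subseteq\operatorname{supp}(B).\tag{S}$$
If $X$ is order-definable over a finite set $F$, its o-minimal *dimension* is the maximum of $|\operatorname{supp}(x)\setminus F|$ over $x\in X$.

We use the rank of [CH03, §2.2.1]; see also [Sim22, §2.4]. A definable set $X$ has rank at least $1$ if it is infinite. It has rank at least $n+1$ if there are a definable finite-to-one map $X_1\to X$ and a definable map from $X_1$ onto an infinite set $X_2$ whose fibres have rank at least $n$. By induction, rank is bounded by dimension, and so is finite. We write $\operatorname{rk}(a/B)$ for the rank of the orbit of $a$ over a finite set $B$. Tuples $a,b$ are *independent* over $B$ if $\operatorname{rk}(a/Bb)=\operatorname{rk}(a/B)$. The cited sources give the following properties.

- The rank $\operatorname{rk}(a/B)$ does not increase with $B$, and it is $0$ exactly when $a\in\operatorname{acl}(B)$.
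- Rank is additive: $\operatorname{rk}(ab/B)=\operatorname{rk}(a/Bb)+\operatorname{rk}(b/B)$. Hence independence is symmetric, and elements of rank $1$ satisfy exchange.
- Every $a$ has a conjugate over $B$ that is independent over $B$ from a given tuple.

This rank is thorn-rank, and in a stable structure it equals $U$-rank [Ons06]. We also need a consequence of the definition.

**(R)** If $a\notin\operatorname{acl}(B)$, there are a tuple $c$ independent from $a$ over $B$ and an element $b\in\operatorname{acl}(Bca)$ with $\operatorname{rk}(b/Bc)=1$.

If $a$ has rank $1$, take $b=a$. Otherwise let $c$ define maps witnessing its rank. Choose $b\in X_2$ non-algebraic over $Bc$, and an element of maximal rank in its fibre. After conjugating over $B$, that element maps to $a$, and additivity gives (R).

**Lemma 4.2.** *If $\operatorname{rk}(e/C)=1$ and $e\in\operatorname{acl}(Cab)$, then $e\in\operatorname{acl}(Ca)$ or $e\in\operatorname{acl}(Cb)$. Hence, if $e\in\operatorname{acl}(C\cup B)$, then $e\in\operatorname{acl}(Cb)$ for a single $b\in B$.*

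*Proof.* Take a counterexample with $\operatorname{rk}(a/C)+\operatorname{rk}(b/C)$ minimal.

Suppose that $\operatorname{rk}(a/C)\ge2$. By (R), after adding to $C$ a tuple independent from $abe$, there is $a_1\in\operatorname{acl}(Ca)$ of rank $1$ over $C$. We have $e\notin\operatorname{acl}(Ca_1)$. Minimality, applied over $Ca_1$, gives $e\in\operatorname{acl}(Ca_1b)$. Then $a_1,b$ is a smaller counterexample over $C$.

So $a$ and $b$ both have rank $1$. Working over $C$, the elements $a,b,e$ are pairwise independent, and each is algebraic over the other two. Let $d$ bound the size of supports in the sort of $e$, and fix an odd $k>d$.

Put $x_0=a$. For $1\le i\le k$, choose $(y_i,x_i)$ independent over $x_{i-1}$ from the earlier choices, so that $(x_{i-1},y_i,x_i)$ is conjugate to $(a,b,e)$ for odd $i$ and to $(e,b,a)$ for even $i$. Then $x_0,y_1,\dots,y_k$ are independent, and $x_k$ is algebraic over them. Following the chain from both ends, we also get
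$$y_i\in\operatorname{acl}\bigl(x_0,x_k,(y_j)_{j\ne i}\bigr).\tag{1}$$

Fix $n$. For $i=1,\dots,k$ in turn, replace $y_i$ by a set $Y_i$ of $n$ independent conjugates over $x_0,Y_1,\dots,Y_{i-1},y_{i+1},\dots,y_k$. The resulting $kn$ elements are independent over $x_0$, and every $\bar u\in Y_1\times\dots\times Y_k$ is conjugate to $\bar y$ over $x_0$. Choose $z(\bar u)$ so that $(\bar u,z(\bar u))$ is conjugate to $(\bar y,x_k)$ over $x_0$.

If $z(\bar u)=z(\bar v)$ and $u_i\ne v_i$, then (1) makes $u_i$ algebraic over $x_0$ and the other $kn-1$ elements, which is impossible. Thus $n^k$ distinct elements of one sort are algebraic over $O(n)$ elements of fixed sorts. By (S) there are only $O(n^d)$ such elements, a contradiction. ∎

**Lemma 4.3.** *If $a\notin\operatorname{acl}(C)$, there is $e\in\operatorname{acl}(Ca)$ with $\operatorname{rk}(e/C)=1$.*

*Proof.* Work over $C$, and take $c,b$ from (R). On the orbit of $(c,b)$ define
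$$(c,b)\sim(c',b')\iff\operatorname{acl}(cc'b)=\operatorname{acl}(cc'b')\ne\operatorname{acl}(cc').$$
It suffices for this that $b,b'$ be interalgebraic and non-algebraic over some finite set $B$ containing $c,c'$. Indeed, $b'\in\operatorname{acl}(Bb)\setminus\operatorname{acl}(B)$ gives $b'\in\operatorname{acl}(cc'b)$ by Lemma 4.2, and symmetrically.

The relation is transitive. If $(c,b)\sim(c',b')\sim(c'',b'')$, then Lemma 4.2 over $c'$ gives $b'\notin\operatorname{acl}(cc'c'')$, and we take $B=cc'c''$.

Let $e$ be the class of $(c,b)$. Independent conjugates of $b$ over $c$ give distinct classes, so $\operatorname{rk}(e/c)=1$. Suppose that $e\notin\operatorname{acl}(a)$. Choose $\operatorname{rk}(a)+1$ conjugates $(c_i,b_i)$ over $a$, independent over $a$. Their classes are distinct. The tuple $\bar c$ of all the $c_i$ is independent from $a$, so each $b_i$ has rank $1$ over $\bar c$. All the $b_i$ lie in $\operatorname{acl}(\bar ca)$, so they are dependent over $\bar c$. By Lemma 4.2, two of them are interalgebraic over $\bar c$, and their classes coincide. This is a contradiction.

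Hence $e\in\operatorname{acl}(a)$. It is then independent from $c$, and has rank $1$. ∎

### 4.3 Abstract points

**Definition 4.4.** A *basis* of $M$ is a set $P$ of imaginaries, of rank $1$ and definable without parameters, such that:

- (B1) no nonempty proper subset of $P$ is definable over $\operatorname{acl}(\emptyset)$;
- (B2) $P\cap\operatorname{acl}(B)=B$ for every $B\subseteq P$;
- (B3) $M\subseteq\operatorname{acl}(P)$.

By $\omega$-categoricity, these properties pass to every model of the theory. For a finite tuple $m$, put $\sigma(m)=P\cap\operatorname{acl}(m)$. Then $m$ and $\sigma(m)$ are interalgebraic. To see this, take a minimal $B\subseteq P$ with $m\in\operatorname{acl}(B)$. By additivity, each $p\in B$ is algebraic over $m$ and $B\setminus\{p\}$. By Lemma 4.2 and (B2), it is algebraic over $m$.

**Lemma 4.5.** *If $\Gamma$ has a representation theorem over $\mathsf{DU}$, then $M\subseteq\operatorname{acl}(X)$ for every infinite set $X$ definable over $\operatorname{acl}(\emptyset)$. Moreover, $M$ has a basis.*

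*Proof.* Suppose that $a\notin\operatorname{acl}(X)$. Repeated use of Lemma 4.3 gives $e_1,\dots,e_n\in\operatorname{acl}(a)$, each of rank $1$ over its predecessors, with $a\in\operatorname{acl}(e_1\dots e_n)$. Let $e$ be the first of them outside $\operatorname{acl}(X)$, and let $C$ consist of its predecessors. Put
$$N=\{m\in M^{eq}:e\notin\operatorname{acl}(Cm)\}.$$
This set contains $\operatorname{acl}(X)$, and $e\notin\operatorname{acl}(N)$ by Lemma 4.2.

Any type over a finite $B\subseteq N$ has a realization independent from $e$ over $BC$, and that realization lies in $N$. By the Tarski–Vaught test, $N$ is a proper elementary substructure containing all of $X$. Name the parameters of $X$. By (F4), some model of size $\aleph_1$ has countable $X$.

This model is not concrete. Algebraic imaginaries have empty support, so in any $\Gamma(\mathbb D)$ with $\mathbb D\in\mathsf{DU}$ the set $X$ contains a copy of some $[\mathbb D]^d$ with $d\ge1$. It therefore has full cardinality. This contradiction proves the first claim.

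Now take an orbit of rank $1$, which exists by Lemma 4.3, and let $P$ be its quotient by interalgebraicity. Lemma 4.2 gives (B2), and the first claim gives (B3). A nonempty subset of $P$ definable over $\operatorname{acl}(\emptyset)$ is infinite. By the first claim and (B2), it is all of $P$. ∎

We next need two facts about orders definable in time. A *component* of $\mathbb D\setminus F$ is one of the open intervals into which the finite set $F$ cuts $\mathbb D$. Subsets of a linear order are *separated* if one lies entirely below the other.

**Lemma 4.6.** *Let $\mathbb D\in\mathsf{DU}$, and let $J$ and $J_1\ne J_2$ be components of $\mathbb D\setminus F$. Let the linear order $(\Lambda,\prec)$ and the maps below be order-definable over $F$.*

*(a) Every injection $\alpha:J\to\Lambda$ is monotone. If $\Lambda$ is dense and has dimension $1$, the image of $\alpha$ is convex.*

*(b) For every injection $\beta:J_1\times J_2\to\Lambda$, either the sets $\beta(\{q\}\times J_2)$ or the sets $\beta(J_1\times\{q\})$ are pairwise separated.*

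*Proof.* (a) All increasing pairs from $J$ have the same type over $F$, so $\alpha$ is monotone. Suppose that $\lambda$ lies between two values of $\alpha$ and is not a value. The cut that it induces on $J$ is located at some $q\in J\cap\operatorname{supp}(\lambda)$. Every element between $\lambda$ and $\alpha(q)$ also induces a cut at $q$. Since the dimension is $1$, its support lies in $F\cup\{q\}$. There are finitely many such elements, contradicting density.

(b) By reversing the reading of either coordinate, assume that $\beta$ increases in each variable. For $q<q'$ and $t>t'$, the comparison of $\beta(q,t)$ with $\beta(q',t')$ always has the same outcome. If it is $\prec$, the first coordinate decides all comparisons in which it differs. Otherwise the second does. ∎

An *arc* is a definable linear order that is the image of an open interval of $\mathbb Q$ under an order-definable monotone bijection. Its definable subsets are finite unions of points and intervals with ends in the arc or at infinity.

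**Lemma 4.7.** *Let $P$ be a basis. Either $P$ is strongly minimal and the theory of $M$ is totally categorical, or $P$ contains an arc $Y$, definable with its order over a tuple $c$, such that the type over $c\cup(P\setminus Y)$ of a tuple from $Y$ depends only on its order type.*

*Proof.* If $M$ is stable, then by (B1) the set $P$ is a single strong type of $U$-rank $1$. Strong types are stationary, so $P$ is strongly minimal. By (B3), the theory is almost strongly minimal, and hence totally categorical.

Let $M$ be unstable. By (F2), there is an infinite definable linear order $\Lambda$; choose one of least dimension $n$. Suppose that $n\ge2$. Fixing all but two coordinates in an orbit of dimension $n$ gives a map $\beta$ as in Lemma 4.6(b). Say that the sets $\beta(\{q\}\times J_2)$ are separated, and fix $t<t'$ in $J_2$. The intervals of $\Lambda$ between $\beta(q,t)$ and $\beta(q,t')$ are infinite, definable, and pairwise disjoint. They form an infinite order-definable family, so one has dimension less than $n$. This contradicts minimality, and $n=1$.

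Identify elements of $\Lambda$ with only finitely many elements between them. By $\omega$-categoricity, this equivalence is definable and has finite classes. The quotient is dense and has dimension $1$. Take an injection $\alpha$ into it as in Lemma 4.6(a), with $F$ containing the supports of the parameters of $\Lambda$. The open interval $Y$ between two values of $\alpha$ is an arc. Let $c$ consist of these two values and the parameters of $\Lambda$.

Each $y=\alpha(t)\in Y$ has $\operatorname{supp}(y)\setminus F=\{t\}$. By (S), it is not algebraic over $c$ and another element of $Y$, and it has rank $1$ over $c$. Over $c$, it is interalgebraic with $\sigma(y)\setminus\sigma(c)$, whose elements are independent by (B2). This set therefore has exactly one element $p(y)$. The map $p$ is $c$-definable and injective. Replacing $Y$ by its image, we have $Y\subseteq P\setminus\sigma(c)$.

Let $B\subseteq P$ be finite. A boundary point of a $cB$-definable subset of $Y$ belongs to $P\cap\operatorname{acl}(cB)=\sigma(c)\cup B$, and so to $B$. Thus $y<y'$ in $Y$ have the same type over $cB$ whenever $[y,y']$ avoids $B$. Any two increasing tuples of the same length in $Y$ are connected by moves that shift one entry without reaching another. The last claim follows. ∎

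**Lemma 4.8.** *Let $P$ be a basis, $c$ a finite tuple, and $\mathcal P$ the structure on $P$ given by all $c$-definable relations. Every $\mathcal P'\equiv\mathcal P$ is the corresponding structure of some $(N,c)\equiv(M,c)$. Every relation on $P(N)$ definable in $N$ is definable in $\mathcal P'$ with parameters.*

*Proof.* In any model, let $B\subseteq P$ be finite and let $Z\subseteq P^n$ be definable over $\operatorname{acl}(cB)$. Agreement on the finitely many conjugates of $Z$ is a $cB$-definable equivalence relation with finitely many classes, and $Z$ is a union of classes. Together with (B3), this proves the second claim.

For the first, embed $\mathcal P'$ elementarily in the corresponding structure of a sufficiently saturated model, and put $N=\operatorname{acl}(c\mathcal P')$. Since $\sigma(c)\subseteq\mathcal P'$, (B2) gives $P\cap N=\mathcal P'$. We check the Tarski–Vaught test. Let $\varphi(x,b)$ be satisfiable, with $b\in\operatorname{acl}(cB)$ and $B\subseteq\mathcal P'$ finite. By (B3), some solution satisfies a formula $\psi(x,\bar p)$, with $\bar p$ from $P$, all of whose instances have finitely many solutions. The set of $\bar p$ for which $\varphi(x,b)\wedge\psi(x,\bar p)$ is satisfiable is a nonempty union of classes as above. Each class meets $\mathcal P'^{\,n}$, so $\varphi(x,b)$ has a solution in $N$. ∎

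### 4.4 Three test models

**Proposition 4.9.** *If $\Gamma$ has a representation theorem over $\mathsf{DU}$ and the theory of $M$ is not totally categorical, then $M$ recovers time.*

*Proof.* Take $P$, $Y$, and $c$ from Lemmas 4.5 and 4.7. The structure $\mathcal P$ over $c$ is definable in the disjoint union of the order $Y$ and the structure induced on $P\setminus Y$. So we may replace $Y$ by any $Y'\in\mathsf{DU}$ without changing its theory. Lemma 4.8 gives a model $N$ in which $Y\cong Y'$ and $P\setminus Y$ is countable.

By hypothesis, we may identify $N$ with some $\Gamma(\mathbb D)$, where $\mathbb D\in\mathsf{DU}$. Suppose that $Y'$ is uncountable. Then so is $\mathbb D$. The order $Y$ is order-definable over a finite set $F$, and $\mathbb D\setminus F$ has an uncountable component $J$. Recall that $P$ is a finite union of copies of sets $[\mathbb D]^d$. If $d\ge1$, the corresponding copy of $[J]^d$ is uncountable and has a single type over $F$. It must therefore lie in $Y$.

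*The real line excludes $d\ge2$.* Suppose that such a copy occurs, and take $Y'=\mathbb R$. Cut $J$ at a point into open intervals $J',J''$, with $J'$ uncountable. Fixing $d-1$ coordinates in $J''$ embeds $J'$ monotonically in $\mathbb R$, by Lemma 4.6(a). An uncountable set of reals has a member with uncountably many members on each side. So $J'$ contains disjoint uncountable open intervals $J_1,J_2$. Now fix $d-2$ coordinates in $J''$ and let the other two range over $J_1\times J_2$. Lemma 4.6(b) gives uncountably many pairwise separated infinite subsets of $\mathbb R$, which is impossible.

*The long line excludes two copies with $d=1$.* We now know that $P$ has dimension $1$. Let $Y'$ be the ordered sum of $\omega_1$ copies of $\mathbb Q$. By Lemma 4.6(a), two copies of $J$ would be disjoint uncountable convex subsets of $Y'$. The lower one would be bounded above, and hence countable.

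Thus, in $M$, the basis is one copy of $\mathbb Q$ together with a finite set $P_0$ of elements with empty support. Since $x$ and $\sigma(x)$ are interalgebraic, (S) gives $\operatorname{supp}(x)=\sigma(x)\cap\mathbb Q$. So the support relation is definable. It remains to define the order.

*The circle gives the order.* Name the elements of $P_0$, discarding the earlier parameters. The structure induced on $\mathbb Q$ is a reduct of $(\mathbb Q,<)$. It is not a pure set, by the second claim of Lemma 4.8 applied to $Y$. If it defines betweenness, we are done. Otherwise, by (F1), it is the cyclic order or the separation relation.

Let $\mathcal P'$ be the same kind of structure on the real circle, together with the constants $P_0$. Take $N$ from Lemma 4.8 and identify it with some $\Gamma(\mathbb D)$. The separation relation of $\mathbb D$ is definable in $N$. For $q\in\mathbb D$, so is the linear order $\prec$ that lists $\mathbb D_{>q}$ and then $\mathbb D_{<q}$.

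By Lemma 4.8, $\prec$ is definable in $\mathcal P'$. Hence, after removing finitely many points, the circle splits into finitely many real intervals on which $\prec$ is monotone. The initial segment $\mathbb D_{>q}$ meets each of them in a convex set. By completeness, that set has its ends on the circle, and so is definable. Therefore $\mathbb D_{>q}$, and with it the order of $\mathbb D$, is definable in $N$. Since $\mathbb D\equiv\mathbb Q$, the order of $\mathbb Q$ is definable in $M$. ∎

### 4.5 Symmetries of point-interval languages

Let $\Gamma$ now be a point-interval language, with relations of any arity. Tab. 2 lists four families of permutations of $M$. A permutation of $\mathbb Q$ acts on intervals by viewing them as two-element sets. A *slide* on an ordered set $U$ of objects acts on $U$ by an order automorphism and fixes all other objects.

| Family | Members |
|---|---|
| $\Sigma_1$ | slides on a row, ordered by right endpoints |
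| $\Sigma_2$ | slides on a column, ordered by left endpoints |
| $\Sigma_3$ (two-sorted only) | slides on the point sort |
| $\Sigma_4$ | maps induced by automorphisms of the cyclic order of $\mathbb Q$ |

*Table 2. Symmetries that prevent recovering time.*

**Lemma 4.10.** *Let $\Gamma$ be two-sorted. Let $U$ be the point sort and $C=\emptyset$, or let $U$ be the row of a point $a$ and $C=\{a\}$. Suppose that $U$ is $C$-definable and that no element of $U$ is algebraic over $C$ and one other object. Then every slide on $U$ is an automorphism.*

*Proof.* By Lemma 4.2, no element of $U$ is algebraic over $C$ and finitely many other objects. Let $B$ be a finite set of objects, and let $q$ be a boundary point of a $CB$-definable set $Z\subseteq U$.

Apply (F1) to the $C$-definable relations on $U$. If they are those of a pure set, then $Z$ is finite or cofinite. Otherwise its conjugates would alternate arbitrarily often along $U$, which instances of one order formula cannot do. In all other cases, the cyclic order of $U$ is definable from $C$ and three points different from $q$. Either way, $q$ is algebraic over $CB$ and at most three other objects, so $q\in B$.

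As at the end of Lemma 4.7, the type of a tuple from $U$ over the objects outside $U$ depends only on its order type. ∎

**Lemma 4.11.** *$M$ fails to recover time if and only if some family in Tab. 2 consists of automorphisms. Its theory is totally categorical if and only if all permutations of $\mathbb Q$ induce automorphisms and, in the two-sorted case, some member of $\Sigma_3$ is not an automorphism.*

*Proof.* If time is recovered, every automorphism fixing the parameters is induced by an element of $A$. Each family has members that fix any given finite set of objects and are not so induced. This proves one direction of the first claim. For the rest, fix an interval $x=[a,b]$.

*Two-sorted languages.* By (S), the points in $\operatorname{acl}(x)$ are among $a$ and $b$.

If there are none, Lemma 4.10 gives $\Sigma_3$. By Lemma 4.2, no point is algebraic over the interval sort. By Lemma 4.5 and Proposition 3.2, the theory is not totally categorical.

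If both are algebraic, the endpoint relation is definable, and automorphisms are induced by permutations of $\mathbb Q$. By (F1), either betweenness is definable and time is recovered, or $\Sigma_4$ consists of automorphisms. The theory is totally categorical if the points form a pure set, and unstable otherwise.

Suppose, up to symmetry, that only $a$ is algebraic. Then the row of $a$ is definable over $a$. We check the hypothesis of Lemma 4.10. If $x\in\operatorname{acl}(a,y)$ with $y\ne x$, then $b\in\operatorname{supp}(y)$, which leaves three possibilities.

- If $y=b$, exchange over $a$ gives $b\in\operatorname{acl}(x)$, a contradiction.
- If $y=[b,c]$, then $x\notin\operatorname{acl}(a,b)$ by the previous item. Exchange over $a,b$ gives $y\in\operatorname{acl}(a,b,x)$, contradicting (S).
- If $y=[c,b]$, then $x$ and $y$ are interalgebraic over $a,c$. By $A$-invariance and (S), two intervals in distinct rows are interalgebraic over their left endpoints exactly when they lie in one column. So $E_r$ is definable. Case A of Lemma 3.3 then defines $b$ from $x$, a contradiction.

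Hence $\Sigma_1$ consists of automorphisms. Also, $x$ is not algebraic over the point sort, so the theory is not totally categorical. This case cannot occur if all permutations of $\mathbb Q$ induce automorphisms. Both claims follow for two-sorted languages.

*One-sorted languages with $\operatorname{rk}(x)=1$.* By (S), Lemma 4.2, and transitivity of $A$, the interval sort is itself a basis. Apply Lemma 4.7. If the sort is strongly minimal, then by (B2) all its permutations are automorphisms, and both claims hold.

Otherwise $M$ is unstable, so it is neither totally categorical nor invariant under all permutations of $\mathbb Q$. The arc $Y$ constructed in that lemma is part of a row or a column, and slides on $Y$ are automorphisms. On any finite set, a slide on a whole row, or column, agrees with an $A$-conjugate of a slide on $Y$. So $\Sigma_1$ or $\Sigma_2$ consists of automorphisms.

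*One-sorted languages with $\operatorname{rk}(x)=2$.* An element of $\operatorname{acl}(x)$ with empty support is algebraic over every interval, and hence over $\emptyset$. One with support $\{a,b\}$ is interalgebraic with $x$, by (S). So the element supplied by Lemma 4.3 has a single endpoint as its support.

The relation $\operatorname{acl}(x)\cap\operatorname{acl}(y)\ne\operatorname{acl}(\emptyset)$ is invariant, and therefore definable. It contains $E_l$ if support $\{a\}$ occurs in $\operatorname{acl}(x)$, and $E_r$ if $\{b\}$ does. It can relate meeting intervals only if both occur. Thus it is $E_l$, $E_r$, $E_l\cup E_r$, or the relation of sharing an endpoint.

In the third case, time is recovered as in Case B of Lemma 3.3. In the others, the rows, the columns, or the maximal infinite cliques form a definable copy of $\mathbb Q$. Add it as a point sort, with its incidence relation to the intervals. This leaves the automorphism group unchanged and excludes $\Sigma_3$, so the two-sorted case applies. ∎

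## 5. Harvest: The Complete Picture

Propositions 3.2 and 4.9 give the main result.

**Theorem 5.1.** *Let $\Gamma$ be any qualitative language. Over the class of dense unbounded linear orders, exactly one of the following holds.*

1. *$\Gamma(\mathbb Q)$ recovers time, and $\Gamma$ has a finite representation theorem.*
2. *The theory of $\Gamma(\mathbb Q)$ is totally categorical, and $\Gamma$ has a representation theorem but no finite one.*
3. *$\Gamma$ has no representation theorem.*

In particular, over these orders a finite representation theorem survives the addition of arbitrary qualitative relations on the same sorts. Combining Theorem 5.1 with Lemma 4.11 makes the criterion explicit for points and intervals.

**Theorem 5.2.** *Let $\Gamma$ be a point-interval language with relations of any arity, considered over dense unbounded orders.*

1. *It has a finite representation theorem if and only if no family in Tab. 2 preserves all its relations.*
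2. *It has a representation theorem but no finite one if and only if its relations are preserved by all permutations of $\mathbb Q$ and, when it is two-sorted, are not all preserved by $\Sigma_3$.*

*These conditions are decidable.*

*Proof.* Only decidability remains. A relation is a finite list of order types. It is preserved by $\Sigma_1$ exactly when it depends only on the joint order of the points and left endpoints, and on the order of right endpoints within each row. The test for $\Sigma_2$ is symmetric. For $\Sigma_3$, it must depend only on the separate order types of the points and of the endpoints. For $\Sigma_4$ and for all permutations, it must depend only on the cyclic arrangement and on the equality pattern, respectively, with intervals read as unordered pairs. Each is a finite check. ∎

For example, the single relation *intersects* has a finite representation theorem over $\mathsf{DU}$. The relation *shares an endpoint* has only an infinite one. The symmetric closure of *overlaps* has none, although *overlaps* itself has a finite one.

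**Theorem 5.3.** *Let $\mathrm C$ be an elementary class of linear orders with an infinite member. A basic language has a representation theorem over $\mathrm C$ if and only if none of (O1)–(O3) holds for any member of $\mathrm C$. If $\mathrm C$ is finitely axiomatizable, the theorem can be taken finite, except for the one-sorted language without relations.*

*Proof.* Lemmas 3.4 and 4.1 cover all languages but the last. Its concrete structures are the infinite sets and the sets of size $\binom n2$, where $n$ is the size of a finite member of $\mathrm C$. They form an elementary class. A sentence true in all infinite sets is true in all sufficiently large finite sets, so this class is not finitely axiomatizable. ∎

Tab. 3 counts the cases for the classes of [CDS18, CDS20]. Among the two-sorted languages, $128$ have no mixed relation. A further $24$ fall under (O2), and a further $4$ under (O3).

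| Languages | Class | Finite theorem | Only infinite | None |
|---|---|---|---|---|
| one-sorted (64) | $\mathsf{Lin},\mathsf{Dis},\mathsf{Unb}$ | 60 | 1 | 3: $\{\mathsf s\},\{\mathsf f\},\{\mathsf o\}$ |
| one-sorted (64) | $\mathsf{Den},\mathsf{DU}$ | 61 | 1 | 2: $\{\mathsf s\},\{\mathsf f\}$ |
| two-sorted (4096) | $\mathsf{Lin},\mathsf{Dis},\mathsf{Unb}$ | 3940 | 0 | 156 |
| two-sorted (4096) | $\mathsf{Den},\mathsf{DU}$ | 3944 | 0 | 152 |

*Table 3. Representation theorems for the basic languages.*

## 6. Conclusions

We have solved the representation problem posed in [CDS18] for all its languages and all elementary classes of linear orders. Over dense unbounded time, one principle governs every qualitative language: its concrete structures are finitely axiomatizable exactly when it can reconstruct the instants and their order. In this sense, taking intervals as primitive in a finite axiomatization never dispenses with points.

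Two questions remain open. The first is to extend Theorem 5.1 to arbitrary qualitative languages over non-dense orders, where (O3) shows that new obstructions arise. The second is to find an explicit test like Theorem 5.2 for objects with more than two coordinates.
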